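\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\defin}[1]{\textbf{\emph{#1}}}
\newcommand{\Hm}[1]{\mathcal{H}^{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\game}{\mathbb{G}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\sml}{\mathrm{small}}
\newcommand{\bg}{\mathrm{big}}
\newcommand{\Small}{\mathsf{Small}}
\newcommand{\MSOH}{\ensuremath{\mathrm{MSO}[\mathcal{H}]}}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\eps}{\varepsilon}

\title{Measuring Branches in Trees Using Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
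\maketitle

\begin{abstract}
A tree automaton may tolerate a countable or a meagre set of rejecting branches without leaving the $\omega$-regular languages. We ask which other notions of size can be added to Rabin's theory, and prove the following.
\begin{enumerate}[(i)]
\item Satisfiability is decidable for monadic second-order logic on the binary tree extended with the statements ``the branches satisfying $\varphi$ have Hausdorff dimension at most $s$'' and ``they have $s$-dimensional Hausdorff measure zero''. These statements may be negated and nested, with different thresholds $s$ such that $2^s$ is algebraic. Their set parameters must be thin, or quantified existentially at the front.
\item The infimum and the supremum of the dimension of a definable set of branches, over all models of a sentence, are computable logarithms of algebraic numbers.
\item Among the $\sigma$-ideals invariant under bi-Lipschitz maps, countability and meagreness are, on Borel sets, the only non-trivial ones that preserve $\omega$-regularity.
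\end{enumerate}
Measure zero for $s=1$ is probability zero. Hence (i) extends the decidability of thin MSO with the zero-probability quantifier to a whole quantitative scale.
\end{abstract}

\section{Introduction}

Sets of infinite trees can be specified by formulas or by machines. Rabin's theorem \cite{Rabin69} says that, for monadic second-order logic (MSO) and finite tree automata, the two are equivalent. Satisfiability is therefore decidable. So is Church's synthesis problem \cite{Rabin72}, in which a system is a labelled tree whose branches are the possible input streams. Modern proofs use games where one player, \'Elo\"ise, chooses transitions and her opponent, Ab\'elard, chooses a branch (see \cite{Thomas97}).

The classical semantics tolerates no faulty branch. Beauquier and Niwi\'nski \cite{BN95}, and later Carayol, Haddad and Serre \cite{CHS15}, constrained instead the \emph{size} of the set of accepting or rejecting branches. The latter used acceptance games to show that tolerating a finite, countable or meagre set of rejecting branches still gives an $\omega$-regular language. The corresponding quantifiers over branches can be eliminated from MSO \cite{BKR10,MSM18}.

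Probability behaves differently. Tolerating a null set gives non-regular languages \cite{CHS14} (see \cite{MBGK26} for another measure-based relaxation), and MSO with the quantifier ``for almost all branches'' is undecidable \cite{BKS19}. Boja\'nczyk, Gimbert and Kelmendi \cite{Boj16,BGK17} recovered decidability by restricting set quantifiers to thin sets. Their logic, TMSO+zero, is the closest predecessor of this work. It is qualitative, in that it only compares probabilities with $0$ and $1$. Numerical bounds on probabilities make satisfiability undecidable already for the temporal logic PCTL \cite{CK25}.

Two questions lie behind these results. Which notions of smallness preserve regularity? And can a \emph{quantitative} notion of size be added to the logic without losing decidability? The classical scale between countable sets and null sets is Hausdorff's. Roughly, a set of input streams has dimension $s$ when its members carry $s$ bits of information per input bit. The dimension of a fixed $\omega$-regular set is well understood \cite{MW88,MS94}, and entropy games \cite{ACD16,AGGG19} optimise one growth rate with no further condition. Here the tree is unknown. It must satisfy an MSO formula together with upper and lower bounds on several sets of branches, at every node.

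We answer both questions. Our main result (Theorem~\ref{thm:main}) is that MSO extended with Hausdorff dimensions and Hausdorff null sets has decidable satisfiability, when the set parameters of the new quantifiers are thin. This logic contains MSO and TMSO+zero, and it expresses the acceptance conditions of \cite{CHS15}. To our knowledge it is the first decidable extension of MSO on trees with numerical thresholds on the size of sets of branches. Optimal thresholds are computable (Corollary~\ref{cor:opt}). For instance, given a hard and a soft $\omega$-regular specification, one can compute how small the dimension of the set of inputs violating the soft one can be made by systems that always meet the hard one. We also show (Theorem~\ref{thm:rigid}) that the two $\sigma$-ideals of \cite{CHS15} are the only non-trivial bi-Lipschitz invariant ones that preserve regularity. So none of the new constraints can be compiled into ordinary automata.

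The proof treats upper and lower bounds separately. Upper bounds lead to an emptiness game, which we solve by a recursion in the style of McNaughton \cite{McN93}. The interplay of a sure and an almost-sure condition \cite{BGK17,BRR17} is a special case, and the potential used in Lemma~\ref{lem:strict} is a gale in the sense of Lutz \cite{Lutz03}. Lower bounds are eliminated: a big set is replaced by a single branch, which can later be inflated at no cost for the upper bounds. The passage from formulas to labellings follows the idea of \cite{Boj16}.

The restriction on parameters cannot be dropped, by \cite{BKS19}. We do not treat nested strict bounds ``dimension $<s$'', and we make no claim about complexity.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:models} defines the automata and the logic. Sections~\ref{sec:small} and~\ref{sec:big} deal with upper and lower bounds respectively. Section~\ref{sec:logic} proves the main theorem, and Section~\ref{sec:rigid} classifies the constraints that preserve regularity.

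\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Trees}

A \defin{node} is a word in $\{0,1\}^*$ and a \defin{branch} is a word in $\{0,1\}^\omega$. We write $\prefix$ for the prefix order. A node $v$ is \defin{below} $u$ if $u\prefix v$, and a branch \defin{passes through} its finite prefixes. For a finite alphabet $A$, a \defin{tree} is a map $t:\{0,1\}^*\to A$. It is \defin{regular} if it has finitely many distinct subtrees.

\subsection{Hausdorff Measures}

Two distinct branches whose longest common prefix has length $n$ are at distance $2^{-n}$. For $\alpha\geq0$, let $\Hm\alpha$ be the $\alpha$-dimensional Hausdorff measure for this metric. Thus $\Hm0$ counts points and $\Hm1$ is the coin-flipping measure. We let $\dim X=\inf\{\alpha\mid\Hm\alpha(X)=0\}$.

For a set $Z$ of nodes put $w_\alpha(Z)=\sum_{z\in Z}2^{-\alpha|z|}$. We say that $Z$ \defin{covers} a set $X$ of branches if every branch of $X$ passes through $Z$. Then $\Hm\alpha(X)=0$ if and only if $X$ has covers with arbitrarily small $w_\alpha$. These null sets are closed under subsets and countable unions, and $X$ is null if and only if $uX$ is. We use the following standard facts (see \cite{Falconer}).
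\begin{enumerate}[(H1)]
\item If $\Hm\alpha(X)<\infty$, then $\Hm\beta(X)=0$ for all $\beta>\alpha$.
\item Let $\mu$ be a Borel measure with $\mu(u\{0,1\}^\omega)\leq c\,2^{-\alpha|u|}$ for a constant $c$ and all $u$. Then $\mu(X)>0$ implies $\Hm\alpha(X)>0$.
\item If $|u_n|\geq n$ for all $n$, the branches passing through infinitely many $u_n$ form a set of dimension~$0$.
\item A Borel set $X$ with $\Hm\alpha(X)>0$ has a compact subset $F$ with $0<\Hm\alpha(F)<\infty$.
\end{enumerate}
The last one is the theorem of Besicovitch and Davies, proved for complete separable metric spaces by Howroyd \cite{How95}.

\subsection{Tree Automata and Regular Tree Languages}

A \defin{tree automaton} has a finite set $Q$ of states, an initial state, and transitions $\Delta\subseteq Q\times A\times Q\times Q$. We do not assume it complete. We view a \defin{run} as a tree labelled by the transitions it uses, so that it determines both the input tree and a state at every node. For a run $\rho$ and a non-empty $C\subseteq Q$, let $\Br_\rho(C)$ be the set of branches on which the states seen infinitely often are exactly those of $C$. In a \defin{parity} automaton the states have colours, and a branch is accepting if the least colour seen infinitely often is even.

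We use the following classical results (see \cite{Thomas97,PP04}). MSO and parity tree automata effectively define the same languages, called \defin{$\omega$-regular}. Every non-empty one contains a regular tree (Rabin's basis theorem). Every $\omega$-regular language of words is accepted by a deterministic parity automaton. Finally, the first-order theory of the ordered field of reals has effective quantifier elimination \cite{Tarski}.

\section{Automata and Logic with Hausdorff Constraints}\label{sec:models}

\subsection{Automata with Hausdorff Constraints}

A \defin{level} is an interval $J=[s,\infty)$ or $J=(s,\infty)$ with $0\leq s\leq1$. A set $X$ of branches is \defin{$J$-small} if $\Hm\alpha(X)=0$ for all $\alpha\in J$. Levels are linearly ordered by inclusion, and a larger level is a stricter requirement:
\begin{center}
\begin{tabular}{c|ccccc}
$J$ & $[0,\infty)$ & $[s,\infty)$ & $(s,\infty)$ & $[1,\infty)$ & $(1,\infty)$\\\hline
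$X$ is $J$-small & $X=\emptyset$ & $\Hm s(X)=0$ & $\dim X\leq s$ & probability $0$ & always
\end{tabular}
\end{center}
In algorithmic statements $2^s$ is a given real algebraic number. This includes all rational $s$.

A \defin{Hausdorff automaton} is a tree automaton with a map $\kappa$ assigning a level to each non-empty set of states. A run $\rho$ is \defin{good} if $\Br_\rho(C)$ is $\kappa(C)$-small for every $C$. A tree is accepted if it has a good run. Parity automata correspond to the levels $[0,\infty)$ and $(1,\infty)$, and the qualitative automata of \cite{CHS14} to the levels $[1,\infty)$ and $(1,\infty)$.

\subsection{The Logic \MSOH}

A set of nodes is \defin{thin} if only countably many branches have all their prefixes in its prefix closure. Finite sets and single branches are thin. Thinness is MSO-definable, as it says that the prefix closure contains no perfect subtree.

The logic \MSOH{} speaks about a labelled tree. It has variables for nodes, branches, thin sets and arbitrary sets, all the constructs of MSO, and the formulas
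\[
\Small_J\,\pi.\,\varphi \qquad\text{($J$ a level with $0\notin J$)}.
\]
Such a formula says that the set of branches $\pi$ satisfying $\varphi$ is $J$-small. The only restriction is that \emph{no variable for arbitrary sets is free in a subformula $\Small_J\,\pi.\,\varphi$}. The labels of the tree may be used everywhere. So, for satisfiability, arbitrary sets that are quantified existentially at the front are allowed as parameters too.

Here are two illustrations. Let $\psi$ say that the $a$-labelled nodes form a non-empty prefix-closed set $S$, in which every node has a child with two children in $S$. Then $\psi$ is consistent with ``the branches inside $S$ have dimension at most $s$'' exactly when $2^s\geq(1+\sqrt5)/2$. Next, consider the sentence ``every node has an $a$ below it, and the branches with infinitely many $a$'s have dimension $0$''. It is satisfiable by (H3). It has no regular model, since in a regular tree such branches would have probability $1$. So we cannot rely on regular witnesses.

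\section{Keeping Sets of Branches Small}\label{sec:small}

We show that emptiness of Hausdorff automata is decidable. Letters play no role, so we forget them.

\subsection{The Emptiness Game}

A \defin{game} is a tuple $\game=(Q,\Lambda,\Delta,\kappa)$, where $\Lambda\subseteq Q$ is a set of \defin{final} states, $\Delta\subseteq(Q\setminus\Lambda)\times Q\times Q$, and $\kappa$ is as above. \'Elo\"ise picks a transition from the current state, Ab\'elard picks a direction, and the play stops in a final state. The states having a transition are \defin{active}; they form the set $P$.

A \defin{partial strategy} from $q$ is a prefix-closed set of nodes labelled by states, with $q$ at the root, in which every node is a leaf or has two children labelled according to $\Delta$. A leaf with a non-final label is a \defin{hole}, and a \defin{strategy} is a partial strategy without holes. The \defin{$\alpha$-weight} of a partial strategy is $w_\alpha$ of its set of holes. A partial strategy $\sigma$ is \defin{good} if each set $\Br_\sigma(C)$ of its infinite branches is $\kappa(C)$-small. Only the values of $\kappa$ on subsets of $P$ matter. A state is \defin{winning} if there is a good strategy from it, and \defin{losing} otherwise.

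Goodness is preserved by taking subtrees, and by \defin{pruning} at a set of nodes, that is, deleting their strict descendants. To \defin{block} a state is to delete its transitions. To \defin{freeze} it is to block it and make it final. Blocking a losing state does not change the set of winning states, since a losing state occurs in no good strategy. Freezing a winning state $p$ does not change it either: prune at the nodes labelled $p$, or plug a good strategy into them.

\subsection{Gluing Partial Strategies}

We shall build strategies in \defin{rounds}. We start from a single hole, and each round replaces every hole by a good partial strategy from its label.

\begin{lemma}\label{lem:glue}
Let $J$ be a level and $U\subseteq Q$. Assume that for all $q\in U$, $\alpha\in J$ and $\eps>0$ there is a good partial strategy from $q$, of $\alpha$-weight less than $\eps$, whose holes are labelled in $U$. Consider a construction in rounds where all holes are labelled in $U$ and infinitely many rounds are left to our choice. We can choose them so that the limit $\sigma$ is a strategy and:
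\begin{enumerate}[(1)]
\item the set $Y$ of branches that meet a hole after every round is $J$-small;
\item $\Br_\sigma(C)\setminus Y$ is $\kappa(C)$-small for every $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-increasing sequence $\alpha_n\in J$ that is eventually at most any given element of $J$. Suppose round $n$ is ours. There are countably many holes, so we can fill them with pieces of $\alpha_n$-weight less than $1$ in such a way that all the new holes together have $\alpha_n$-weight less than $2^{-n}$. The root of such a piece is not a hole, so $\sigma$ has no holes. The new holes cover $Y$, which gives (1). An infinite branch outside $Y$ eventually stays in one of countably many good pieces, which gives (2).
\end{proof}

The next lemma is a gap property: at the strictest level, nearly winning is winning.

\begin{lemma}\label{lem:gap}
Let $J$ be a level containing $\kappa(C)$ for every non-empty $C\subseteq P$. There are $\alpha\in J$ and $0<c\leq1$ such that every good partial strategy from a losing state has $\alpha$-weight at least $c$.
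\end{lemma}

\begin{proof}
Let $U$ be the set of states that have, for each $\alpha\in J$, good partial strategies of arbitrarily small $\alpha$-weight. Weights do not decrease when $\alpha$ decreases, and $Q$ is finite. So there are $\alpha_0\in J$ and $0<c\leq1$ such that good partial strategies from states outside $U$ have $\alpha$-weight at least $c$, for all $\alpha\leq\alpha_0$. It remains to show that the states of $U$ are winning.

Let $q\in U$, let $\alpha\in J$ with $\alpha\leq\alpha_0$, and let $\sigma$ be a good partial strategy from $q$ of $\alpha$-weight less than $\eps$. Let $V$ be the set of minimal nodes of $\sigma$ having a child labelled outside $U$. Below each $v\in V$, the holes of $\sigma$ contribute at least $c\,2^{-\alpha(|v|+1)}$ to the weight. Hence $w_\alpha(V)\leq2^\alpha\eps/c$. Pruning $\sigma$ at $V$ gives a good partial strategy labelled in $U$, of $\alpha$-weight less than $(1+2^\alpha/c)\eps$.

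Thus the assumption of Lemma~\ref{lem:glue} holds. Apply it with all rounds left to our choice. As $Y$ is $J$-small, it is $\kappa(C)$-small for every non-empty $C\subseteq P$. So the resulting strategy is good.
\end{proof}

\subsection{Solving the Game}

Assume $P\neq\emptyset$ and let $J=\kappa(P)$. The first lemma serves when some subset of $P$ has a stricter level than $P$. It uses the relaxed constraint $\kappa'(C)=\kappa(C)\cap J$.

\begin{lemma}\label{lem:lax}
Assume that every active state of $\game$ is winning in the game with $\kappa'$ in place of $\kappa$, and also in each game obtained by freezing one active state. Then every active state is winning in $\game$.
\end{lemma}

\begin{proof}
Let $p\in P$, $\alpha\in J$ and $\eps>0$, and take a strategy $\sigma$ from $p$ that is good for $\kappa'$. The union of the sets $\Br_\sigma(C)$ with $\kappa(C)\supsetneq J$ is $J$-small. Prune $\sigma$ at a cover $Z$ of this union with $w_\alpha(Z)<\eps$. For all other $C$ we have $\kappa'(C)=\kappa(C)$, so the result is good for $\kappa$. Thus Lemma~\ref{lem:glue} applies with $U=P$.

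Repeat forever the following cycle: one round of our choice, then one round for each $q\in P$. In the round for $q$, fill each hole with a good strategy of the game where $q$ is frozen. In $\game$ this is a good partial strategy whose holes are labelled $q$. Every branch of $Y$ then sees all of $P$ infinitely often, and $Y$ is $\kappa(P)$-small. So the limit is good.
\end{proof}

The second lemma serves when $J$ is the strictest level. Call $p\in P$ \defin{fading} if, for each $\alpha\in J$, there are \emph{finite} partial strategies from $p$ of arbitrarily small $\alpha$-weight.

\begin{lemma}\label{lem:strict}
Assume that $J=\kappa(P)$ contains $\kappa(C)$ for every non-empty $C\subseteq P$. Call $p\in P$ \defin{easy} if it is fading, or is winning in a game obtained by blocking one active state. Every easy state is winning. If there is no easy state, then every active state is losing.
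\end{lemma}

\begin{proof}
Finite partial strategies are good, so fading states are winning by Lemma~\ref{lem:gap}. A good strategy of a game with a blocked state is a good strategy of $\game$.

Suppose that no state is easy. Apply Lemma~\ref{lem:gap} to the games with a blocked state, and take minima over finitely many constants. We get $\alpha\in J$ and $0<c\leq1$ such that a partial strategy from a state of $P$ has $\alpha$-weight at least $c$ whenever
\begin{enumerate}[(a)]
\item it is finite, or
\item it is good and, for some $q\in P$, uses no transition from $q$.
\end{enumerate}
Assume, towards a contradiction, that $\sigma$ is a good strategy from a state of $P$. Then $\Br_\sigma(P)$ has a cover $Z$ with $w_\alpha(Z)<c$. Put
\[
f(u)=2^{\alpha|u|}\,w_\alpha(\{z\in Z\mid u\prefix z\}).
\]
We have $f(z)\geq1$ for $z\in Z$, and for every antichain $V$ below $u$,
\begin{equation}\label{eq:gale}
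\sum_{v\in V}2^{-\alpha(|v|-|u|)}f(v)\leq f(u).
\end{equation}
Call a node of $\sigma$ \emph{free} if it is labelled in $P$ and none of its prefixes is in $Z$. The root is free, and $f<c$ there.

\emph{Claim 1. If $u$ is free, $f(u)<c$ and $\delta>0$, then some free node $v$ strictly below $u$ has $f(v)<\delta$.}
Suppose not. Prune the subtree at $u$ at $Z$ and at relative depth $n\geq1$. The holes in $Z$ contribute at most $f(u)$ to the weight. The other holes are free nodes at relative depth $n$, where $f\geq\delta$. They contribute at most
\[
\delta^{-1}\,2^{\alpha|u|}\,w_\alpha(\{z\in Z\mid |z|\geq|u|+n\}),
\]
which tends to $0$. For large $n$ the weight is less than $c$, contradicting (a).

\emph{Claim 2. If $u$ is free, $f(u)<c^2$ and $q\in P$, then some free node $v$ below $u$ is labelled $q$ and has $f(v)<c$.}
Suppose not. Prune the subtree at $u$ at the nodes where $f\geq c$. By \eqref{eq:gale} the weight is at most $f(u)/c<c$. The remaining inner nodes have $f<c\leq1$, so they are free, so they are not labelled $q$. This contradicts (b).

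Apply Claim 1 with $\delta=c^2$ and Claim 2 in turn, letting $q$ cycle through $P$. This builds a branch of $\Br_\sigma(P)$ that avoids $Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fading}
One can decide whether a state is fading.
\end{lemma}

\begin{proof}
Let $r=2^\alpha$ and define a monotone continuous map $\Phi_r$ on $[0,1]^Q$ by $\Phi_r(x)_q=0$ for $q\in\Lambda$, and otherwise
\[
\Phi_r(x)_q=\min\bigl(\{1\}\cup\{(x_{q_0}+x_{q_1})/r\mid(q,q_0,q_1)\in\Delta\}\bigr).
\]
Let $x^0$ be the indicator of $Q\setminus\Lambda$. By induction, $\Phi_r^n(x^0)_q$ is the least $\alpha$-weight of a partial strategy from $q$ of height at most $n$. This sequence is non-increasing, and every fixed point is at most $x^0$. So it converges to the greatest fixed point. Hence $p$ is fading if and only if, for all $r$ with $\log_2r\in J$, every fixed point $x$ of $\Phi_r$ has $x_p=0$. This is a first-order statement about the reals.
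\end{proof}

The four lemmas about the game now assemble into an algorithm.

\begin{theorem}\label{thm:empty}
The winning states of a game can be computed. In particular, emptiness of Hausdorff automata is decidable.
\end{theorem}

\begin{proof}
We recurse on $|P|$ and, for equal $|P|$, on the number of levels that $\kappa$ takes on subsets of $P$. If $P=\emptyset$, the winning states are the final ones.

Suppose that some subset of $P$ has a stricter level than $P$. Solve the games of Lemma~\ref{lem:lax}: the first has fewer levels and the others have fewer active states. A state that is winning in $\game$ is winning in all of them. So if some $p\in P$ is losing in one of them, block $p$ and recurse. Otherwise the winning states are those of $P\cup\Lambda$.

In the remaining case Lemma~\ref{lem:strict} applies. Compute the easy states, by recursion and Lemma~\ref{lem:fading}. If there is one, freeze it and recurse. Otherwise the winning states are those of $\Lambda$.

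An automaton is non-empty if and only if its initial state is winning in the game with $\Lambda=\emptyset$ obtained by forgetting letters.
\end{proof}

\section{Making Sets of Branches Big}\label{sec:big}

We now add constraints of the form ``this set is not small'', possibly at infinitely many nodes.

\subsection{Specifications}

A \defin{specification} over an alphabet $A$ consists of:
\begin{itemize}
\item an $\omega$-regular language $K$ of trees;
\item a deterministic parity word automaton $\D$ over $A\times\{0,1\}$, with state set $R$, transition function $\delta$ and no initial state;
\item for each $p\in R$ a level $J_p$ with $0\notin J_p$, unchanged along the transitions of $\D$;
\item two maps $\sml,\bg:A\to2^R$.
\end{itemize}
The automaton $\D$ follows a path in a tree $t$ by reading, at each node, the label and the direction taken. Let $L_t(u,p)$ be the set of branches through $u$ that $\D$ accepts when started at $u$ in state $p$. A \defin{request} is a pair $(u,p)$ with $p\in\bg(t(u))$. A tree $t\in K$ is a \defin{model} if
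\begin{enumerate}
\item[(S)] $L_t(u,p)$ is $J_p$-small whenever $p\in\sml(t(u))$, and
\item[(B)] $L_t(u,p)$ is not $J_p$-small whenever $(u,p)$ is a request.
\end{enumerate}
A model is \defin{sparse} if the branches that contain infinitely many nodes with requests form a set of dimension $0$.

\begin{lemma}\label{lem:sparse}
From a specification one can compute a second one such that, if the second has a model, so does the first, and if the first has a model, the second has a sparse model.
\end{lemma}

\begin{proof}
Give each node $v$ an extra label $S(v)\subseteq R$, which $\D$ and $\sml$ ignore. The new requests are the pairs $(v,p')$ with $p'\in S(v)$. Add to $K$ the following MSO condition: for each old request $(u,p)$ there is a new request $(v,p')$ such that $v$ is below $u$ and the path from $u$ to $v$ leads $\D$ from $p$ to $p'$. Then $L_t(v,p')\subseteq L_t(u,p)$, so new models project to old ones.

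Conversely, $L_t(u,p)$ is the union of the two corresponding sets at the children of $u$. So in an old model, each request has a pair $(v,p')$ as above, at any depth beyond $|u|$, with $L_t(v,p')$ not $J_p$-small. Enumerate the requests, choose such a pair of depth at least $n$ for the $n$-th one, and let $S$ consist of the chosen pairs. The result is a model, and it is sparse by (H3).
\end{proof}

\begin{lemma}\label{lem:upper}
One can compute a Hausdorff automaton $\A$ accepting exactly the trees of $K$ that satisfy \textup{(S)}.
\end{lemma}

\begin{proof}
Condition (S) says that, for each of finitely many levels $J$, the union $X_J$ of the sets $L_t(u,p)$ with $p\in\sml(t(u))$ and $J_p=J$ is $J$-small. Membership in $X_J$ is an $\omega$-regular property of the word read along the branch. Take a deterministic parity automaton for it, and let $\A$ run all these automata along the branches, in parallel with a parity automaton for $K$.

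The set $C$ of states seen infinitely often tells whether the branch is rejecting for $K$, and to which sets $X_J$ it belongs. If it is rejecting, let $\kappa(C)=[0,\infty)$. Otherwise let $\kappa(C)$ be the strictest $J$ such that the branch is in $X_J$, or $(1,\infty)$ if there is none.
\end{proof}

Fix such an automaton $\A$, with states $Q$ and constraint $\kappa$.

\subsection{Fat Loops}

A \defin{move} is a triple $(\tau,p,d)$, where $\tau=(q,a,q_0,q_1)$ is a transition of $\A$, $p\in R$ and $d\in\{0,1\}$. It leads from the \defin{vertex} $(q,p)$ to its \defin{target} $(q_d,\delta(p,(a,d)))$. A \defin{loop} is the set $W$ of moves of a non-empty closed walk. An \defin{option} of $W$ at a vertex $e=(q,p)$ is a transition $\tau$ from $q$ with $(\tau,p,d)\in W$ for some $d$.

A \defin{$W$-tree} is a prefix-closed set of nodes, each labelled by a vertex $(q,p)$ of $W$ and an option $\tau$ at that vertex. We require that, if the child in direction $d$ is present, then $(\tau,p,d)\in W$ and the child is labelled by the target of this move. For $\alpha>0$, the loop $W$ is \defin{$\alpha$-fat} if, in some $W$-tree, the branches using every move of $W$ infinitely often have positive $\Hm\alpha$-measure. By prefixing a walk in $W$, we may choose the vertex at the root freely.

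Fatness has a linear characterisation. Given a vector $y$ indexed by the vertices of $W$, let $y(e,\tau)$ be the sum of $y$ over the targets of the one or two moves of $W$ that leave $e$ using $\tau$.

\begin{lemma}\label{lem:fat}
Let $r=2^\alpha>1$. A loop $W$ is not $\alpha$-fat if and only if there is a vector $y$ with positive entries such that $y(e,\tau)\leq r\,y_e$ for all vertices $e$ and options $\tau$ at $e$, with at least one strict inequality.
\end{lemma}

\begin{proof}
Assume that $y$ exists, and that $y(e,\tau)\leq\theta r\,y_e$ for a particular pair $(e,\tau)$ and some $0<\theta<1$. For a node $u$ of a $W$-tree with vertex $e'$, let $M(u)=r^{-|u|}\theta^{-j}y_{e'}$, where $j$ is the number of strict ancestors of $u$ labelled $(e,\tau)$. The sum of $M$ over the children of $u$ is at most $M(u)$, so its sum over any antichain is at most its value at the root. Hence the set $Z_j$ of nodes where $(e,\tau)$ occurs for the $j$-th time has $w_\alpha(Z_j)=O(\theta^j)$. Each $Z_j$ covers the branches using $(e,\tau)$ infinitely often, so $W$ is not $\alpha$-fat.

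Assume now that no such $y$ exists. Let $G(y)_e=\max_\tau y(e,\tau)$. Then $G^n(\mathbf1)_e$ is the largest number of nodes at depth $n$ in a $W$-tree with root vertex $e$. Choose $k$ such that any vertex is joined to any vertex by a walk in $W$ of length at most $k$ that uses all moves.

\emph{Case 1: $m=G^n(\mathbf1)_e\geq r^{n+k}$ for some $n$ and $e$.} Take a $W$-tree from $e$ with $m$ leaves, all at depth $n$. Extend each leaf by a single path of length at most $k$ that uses all moves and returns to $e$. Iterate this block at its leaves. Every branch of the resulting tree uses all moves infinitely often. Distribute a unit mass by splitting it equally among the $m$ leaves of each block. A node $u$ lying after $j$ complete blocks, and within the next one, has mass at most $m^{-j}$ and depth at most $(j+1)(n+k)$. So its mass is at most $r^{n+k}r^{-|u|}$, and $W$ is $\alpha$-fat by (H2).

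\emph{Case 2: $G^n(\mathbf1)_e<r^{n+k}$ for all $n$ and $e$.} For $r'>r$, the series $y'=\sum_{n\geq0}G^n(\mathbf1)/r'^n$ converges. As $G$ is continuous, subadditive and positively homogeneous, $G(y')\leq r'y'$. In particular $y'_{e'}\leq r'y'_e$ for each move from $e$ to $e'$. After scaling $y'$ to have maximum $1$, all its entries are therefore at least $r'^{-k}$. Letting $r'$ decrease to $r$ and taking a convergent subsequence gives a positive $y$ with $G(y)\leq ry$. By assumption, $y(e,\tau)=r\,y_e$ for all $e$ and $\tau$.

Build a $W$-tree that keeps all allowed directions and where, along each path, successive visits to a vertex use its options in cyclic order. Giving mass $r^{-|u|}y_e$ to a node $u$ with vertex $e$ defines a finite measure on its branches. Each allowed direction has conditional probability bounded away from $0$. So, almost surely, if a vertex is visited infinitely often then every move of $W$ leaving it is used infinitely often. As $W$ is strongly connected, almost all branches use all moves infinitely often. Again $W$ is $\alpha$-fat by (H2).
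\end{proof}

\subsection{Replacing Big Sets by Single Branches}

For a loop $W$, let $C(W)\subseteq Q$ be the set of states of $\A$ in its vertices, and let $J(W)$ be the common level of its states of $\D$. The loop is \defin{usable} if
\begin{enumerate}[(i)]
\item the least colour of its states of $\D$ is even;
\item $\bg(a)=\emptyset$ for every letter $a$ occurring in its moves;
\item it is $\alpha$-fat for some $\alpha\in J(W)\setminus\kappa(C(W))$.
\end{enumerate}
By Lemma~\ref{lem:fat}, usability is a first-order statement about the reals, hence decidable.

Consider a run $\rho$ of $\A$, a request $(v,p)$ and a branch $\beta$ through $v$. Starting $\D$ at $v$ in state $p$ turns $\beta$ into a sequence of moves. Those occurring infinitely often form the \defin{loop of} $\beta$ for this request. The run is \defin{promising} if every request has infinitely many branches whose loop is usable.

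This property no longer mentions measures, and it is MSO-definable. Indeed, a set of branches is infinite if and only if there are infinitely many nodes at which two of its members separate \cite[Lemma~1]{CHS15}.

\begin{proposition}\label{prop:complete}
Every good run on a sparse model is promising.
\end{proposition}

\begin{proof}
Let $\rho$ be a good run on a sparse model $t$, and let $(v,p)$ be a request. There is $\alpha\in J_p$ with $\Hm\alpha(L_t(v,p))>0$, and $\alpha>0$. There are finitely many loops, so for some loop $W$ the set $X$ of branches of $L_t(v,p)$ with loop $W$ has positive $\Hm\alpha$-measure. In particular $X$ is infinite.

Condition (i) holds because $\D$ accepts these branches, and (ii) because $t$ is sparse. As $X\subseteq\Br_\rho(C(W))$ and $\rho$ is good, $\alpha\notin\kappa(C(W))$. Each branch of $X$ eventually uses only moves of $W$. By countable subadditivity, there is a node $x$ below $v$ such that the branches of $X$ through $x$ that do so from $x$ on have positive measure. Their suffixes from $x$ lie in a $W$-tree, so $W$ is $\alpha$-fat.
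\end{proof}

For the converse we inflate the witnessing branches into big sets. The key point is that this can be done so far down that the new branches running through infinitely many inflated parts have dimension $0$.

\begin{proposition}\label{prop:sound}
If $\A$ has a good promising run, then the specification has a model.
\end{proposition}

\begin{proof}
Let $\rho$ be such a run. We first prepare the pieces, then assemble a new run $\rho'$ and check it.

\emph{Grafts.} Let $W$ be a usable loop, let $\alpha$ be as in (iii), and let $e$ be a vertex of $W$. By (H4), some $W$-tree with root vertex $e$ has a compact set $F$ of branches with $0<\Hm\alpha(F)<\infty$, each of which uses every move of $W$ infinitely often. The set $F$ is not $J(W)$-small. It is $\kappa(C(W))$-small by (H1), since all elements of $\kappa(C(W))$ exceed $\alpha$. The \emph{graft} for $W$ and $e$ is the part of this $W$-tree formed by the prefixes of branches of $F$. Its infinite branches are exactly those of $F$.

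\emph{Graft points.} There are countably many requests in $\rho$, each with infinitely many suitable branches. So we can give each request $(v,p)$ a branch $\beta_{v,p}$ with a usable loop $W_{v,p}$, with distinct requests receiving distinct branches. A node $w$ on $\beta_{v,p}$, below $v$, is a \emph{graft point} for $(v,p)$ if
\begin{enumerate}[(a)]
\item from $w$ on, $\beta_{v,p}$ uses only moves of $W_{v,p}$;
\item the path from $v$ to $w$ contains every state of $C(W_{v,p})$;
\item for no other request $(v',p')$ with $v'\prefix w$ does $\beta_{v',p'}$ pass through $w$.
\end{enumerate}
By (ii), only finitely many requests lie on $\beta_{v,p}$. So all sufficiently deep nodes of $\beta_{v,p}$ are graft points.

\emph{The new run.} Fix an injection $\iota$ from $\{0,1\}^*\times\{0,1\}^*\times R$ to the positive integers. The run $\rho'$ is made of grafts and \emph{copies}. A copy has a position $x$ in $\rho'$ and an origin $u$ in $\rho$. The first copy has the root as position and origin.

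To build a copy, choose for each request $(v,p)$ with $u\prefix v$ a graft point $w_{v,p}$ with $|w_{v,p}|-|u|\geq\iota(x,v,p)$. These points are distinct by (c). Place at $x$ the subtree of $\rho$ at $u$, and replace the subtree at each minimal graft point $w_{v,p}$ by the graft for $W_{v,p}$ and the vertex that $\beta_{v,p}$ has there.

Now let $z$ be a node of this graft, with transition $\tau$, whose child $zd$ is outside the graft. As $\tau$ occurs in $W_{v,p}$, it labels some node $y$ of $\beta_{v,p}$ below $w_{v,p}$ in $\rho$. Start a new copy at $zd$ with origin $yd$. States agree at all junctions, so this defines a run $\rho'$ of $\A$, on some tree $t'$.

\emph{The run $\rho'$ is good.} There are countably many copies and grafts. The branches that eventually stay in a given copy meet the constraints because $\rho$ does. The branches that eventually stay in a given graft for $W$ belong to $\Br_{\rho'}(C(W))$, and form a $\kappa(C(W))$-small set.

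The remaining branches pass through infinitely many roots of grafts. By the choice of $\iota$ and (H3), they form a set of dimension $0$. Let $\pi$ be one of them, with $\pi\in\Br_{\rho'}(C)$. The origins $u_0,u_1,\dots$ of the copies it visits are strictly increasing prefixes of a branch $\bar\pi$ of $\rho$. Compare the part of $\pi$ between its $i$-th and $(i+1)$-th copy positions with the part of $\bar\pi$ between $u_i$ and $u_{i+1}$. Both start with the path from $u_i$ to a graft point $w_{v,p}$, which contains all states of $C(W_{v,p})$ by (b). Both then continue with states of $C(W_{v,p})$ only, by (a) and the definition of a graft. So they contain the same states, and $\bar\pi\in\Br_\rho(C)$. As $\rho$ is good, it follows that $0\notin\kappa(C)$. Hence sets of dimension $0$ are $\kappa(C)$-small.

So $\rho'$ is good. By Lemma~\ref{lem:upper}, $t'$ is in $K$ and satisfies (S).

\emph{The tree $t'$ satisfies \textup{(B)}.} By (ii), grafts contain no request. So a request of $t'$ is the image, in some copy, of a request $(v,p)$ of $\rho$ such that no graft point of that copy is a prefix of $v$. No other graft point lies between $v$ and $w_{v,p}$, since it would violate (c). So the copy reproduces the path from $v$ to $w_{v,p}$ and continues with the graft for $W_{v,p}$. By (i), $\D$ accepts all branches that follow this path and stay in the graft. They form a set that is not $J_p$-small.
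\end{proof}

\begin{theorem}\label{thm:spec}
One can decide whether a specification has a model.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:sparse} and then Lemma~\ref{lem:upper}. By Propositions~\ref{prop:complete} and~\ref{prop:sound}, there is a model if and only if $\A$ has a good promising run. Compute the usable loops, and a parity automaton $\B$ that reads runs of $\A$ and accepts the promising ones. In the product of $\A$ and $\B$, give a set of states the level $[0,\infty)$ if its least $\B$-colour is odd, and the level of its projection to $Q$ otherwise. The product has a good run if and only if $\A$ has a good promising run. This is decidable by Theorem~\ref{thm:empty}.
\end{proof}

\section{Deciding the Logic}\label{sec:logic}

It remains to turn formulas into specifications. Countable sets of branches are small, so a thin parameter only affects the state in which a branch leaves the prefix closure of that parameter.

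\begin{theorem}\label{thm:main}
Satisfiability of \MSOH{} is decidable.
\end{theorem}

\begin{proof}
We remove the new quantifiers one at a time, enlarging the alphabet at each step. Consider an innermost subformula $\Small_J\,\pi.\,\varphi(\pi,\bar Y)$. We view its parameters $\bar Y$ as thin sets. Let $\B$ be a parity automaton for the MSO formula $\varphi$, which reads the tree marked with $\bar Y$ and $\pi$.

The \emph{$\bar Y$-type} of a node is the set of states from which $\B$ accepts its subtree, marked with $\bar Y$ and with no branch. It is MSO-definable. Record, at each node of $\pi$, the label, the marks of $\bar Y$, the $\bar Y$-types of the two children and the direction taken. A word automaton can guess the run of $\B$ along $\pi$ and check the side subtrees against their types. So some deterministic parity automaton $\D'$ accepts this record if and only if $\varphi(\pi,\bar Y)$ holds.

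Add to the label of each node $u$ the types of its children for empty $\bar Y$, and a set $S(u)$ of states of $\D'$. Let $\D$ be $\D'$ reading these types and empty marks. Give its states the level $J$. The intended value of $S(u)$ is the set of states $p$ such that $L_t(u,p)$ is $J$-small.

Call $u$ \emph{clear} if no element of $\bar Y$ is below it. Let $p_{\bar Y}(u)$ be the state that $\D'$ reaches along the path from the root to $u$. For a clear node $u$, the branches through $u$ satisfying $\varphi$ are those of $L_t(u,p_{\bar Y}(u))$. As $\bar Y$ is thin, only countably many branches contain no clear node, and they form a $J$-small set. So, for the intended labels, the subformula is equivalent to the MSO formula
\[
\text{``every clear node $u$ satisfies $p_{\bar Y}(u)\in S(u)$''.}
\]
Substitute it, and continue until an MSO sentence is left.

Let $K$ be the set of trees that satisfy this sentence and whose type labels are correct. Take the disjoint union of the automata $\D$. For each of them, let $\sml$ return the set $S(u)$ and let $\bg$ return its complement among the states of that automaton. By induction on the steps, conditions (S) and (B) force all added labels to have their intended values. So this specification has a model if and only if the original sentence does, and Theorem~\ref{thm:spec} applies.
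\end{proof}

The logic is closed under negation, so validity and equivalence are decidable as well. The thresholds can also be treated as unknowns.

\begin{corollary}\label{cor:opt}
\begin{enumerate}[(1)]
\item Consider a sentence of \MSOH{} with unknown thresholds $s_1,\dots,s_k$. The set of tuples $(2^{s_1},\dots,2^{s_k})$ that make it satisfiable is effectively semi-algebraic.
\item Let $\psi$ be a satisfiable sentence and $\varphi(\pi)$ a formula of \MSOH. The infimum and the supremum of $\dim\{\pi\mid t\models\varphi(\pi)\}$ over the models $t$ of $\psi$ have the form $\log_2r$, for algebraic numbers $r$ that can be computed.
\end{enumerate}
\end{corollary}

\begin{proof}
The correctness proofs above hold for arbitrary real thresholds. The algorithm consults the thresholds only to compare levels, to test fading and to test usability. Each test is a first-order formula about the reals in the variables $2^{s_i}$. Once the order of the levels is fixed, the algorithm terminates whatever the answers to the other tests are. Explore all sequences of answers, and take the disjunction of the conditions that lead to acceptance. This proves (1).

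For (2), apply (1) to $\psi\wedge\Small_{(s,\infty)}\pi.\,\varphi$ and to $\psi\wedge\neg\,\Small_{(s,\infty)}\pi.\,\varphi$. The infimum is the left endpoint of the set of thresholds for the first sentence. The supremum is the right endpoint of the set for the second, or $0$ if that set is empty.
\end{proof}

\section{Checking Which Constraints Preserve Regularity}\label{sec:rigid}

A \defin{$\sigma$-ideal} is a non-empty family $\I$ of sets of branches closed under subsets and countable unions. It is \defin{geometric} if it is preserved by all bi-Lipschitz bijections of $\{0,1\}^\omega$. The countable sets, the meagre sets and the $J$-small sets are examples, as are the ideals given by packing dimension. For a parity automaton $\A$, let $L_\I(\A)$ be the set of trees having a run whose set of rejecting branches is in $\I$.

Under invariance by \emph{all} homeomorphisms, few $\sigma$-ideals exist at all (compare \cite{BMRZ15}). Geometric ones form at least a continuum, but regularity singles out four of them.

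\begin{theorem}\label{thm:rigid}
Let $\I$ be a geometric $\sigma$-ideal. The language $L_\I(\A)$ is $\omega$-regular for every parity automaton $\A$ if and only if the Borel members of $\I$ are exactly one of the following: the empty set; the countable sets; the meagre Borel sets; all Borel sets.
\end{theorem}

\begin{proof}
Sets of rejecting branches are Borel. So the ``if'' direction is trivial in the first and last cases, and is proved in \cite{CHS15} in the other two.

Assume that all languages $L_\I(\A)$ are $\omega$-regular. The \emph{code} of a closed set is the tree marking the prefixes of its members. A deterministic automaton can reject exactly the branches that stay marked. So the codes of the closed sets in $\I$ form an $\omega$-regular language.

A non-empty closed set is an \emph{$(N,m)$-set} if each marked node whose depth is a multiple of $N$ has exactly $m$ marked descendants at distance $N$. Any two $(N,m)$-sets are related by an automorphism of the $2^N$-ary tree, which is a bi-Lipschitz bijection. So $\I$ contains all of them or none. Moreover, an $(N,m)$-set is also an $(Nn,m^n)$-set for all $n\geq1$.

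If $\I\neq\{\emptyset\}$, then $\I$ contains a singleton, hence all singletons, hence all countable sets. Suppose that it also contains an uncountable Borel set, and thus a non-empty perfect set \cite{Kechris}. By Rabin's basis theorem, it contains a non-empty perfect set with a regular code. In such a code there is $N$ such that every marked node has at least two marked descendants at distance $N$. So $\I$ contains an $(N,2)$-set, and therefore all $(Nn,2^n)$-sets.

For $x\in\{0,1\}^\omega$, let $F_x$ be the set of branches $\pi$ with $\pi_i\leq x_i$ for all $i$. The set $\Omega=\{x\mid F_x\in\I\}$ is an $\omega$-regular language of words. Indeed, in the code of $F_x$ the subtree at a node depends only on its depth and on whether it is marked, so a tree automaton on this code is simulated by an alternating parity automaton on $x$. For $x=(1^a0^b)^\omega$, the set $F_x$ is an $(a+b,2^a)$-set. Hence $(1^n0^{(N-1)n})^\omega\in\Omega$ for all $n\geq1$. Choose $n$ such that $1^n$ is mapped to an idempotent of a finite $\omega$-semigroup recognising $\Omega$, and put $b=(N-1)n$. Then $(1^{kn}0^b)^\omega\in\Omega$ for all $k\geq1$. So $\I$ contains all $(M,2^{M-b})$-sets, for this fixed $b$ and arbitrarily large $M$.

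Let $F$ be a nowhere dense closed set with a regular code. For some $j$, every node has an unmarked descendant at distance $j$. So every node has at most $2^j(2^j-1)^{\lfloor M/j\rfloor}$ marked descendants at distance $M$, which is at most $2^{M-b}$ for large $M$. Hence $F$ is contained in an $(M,2^{M-b})$-set that belongs to $\I$.

The codes of nowhere dense closed sets outside $\I$ thus form an $\omega$-regular language with no regular member. By the basis theorem it is empty, so $\I$ contains all meagre sets. If $\I$ also contains a non-meagre Borel set, then by the Baire property it contains some set $u\{0,1\}^\omega$. Finitely many isometric images of this set cover all branches, so $\I$ contains every set.
\end{proof}

Let $J$ be any level other than $[0,\infty)$ and $(1,\infty)$. The whole space is not $J$-small, while by (H3) some dense $G_\delta$ set is. So the $J$-small sets are none of the four ideals above. Every such constraint therefore takes us outside the $\omega$-regular languages, and by Theorem~\ref{thm:main} all of them can nevertheless be used together in a decidable logic.

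\end{document}
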